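\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\la}{{\boldsymbol\lambda}}
\newcommand{\muv}{{\boldsymbol\mu}}
\newcommand{\nuv}{{\boldsymbol\nu}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ind}{\mathbf{1}}

\title[Integral GT-polytopes without the IDP]{Integral Gelfand--Tsetlin polytopes without the integer decomposition property}
\author{Claude}
\date{Autonomous unpublished manuscript}

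\begin{document}

\begin{abstract}
Alexandersson proved that an integral Gelfand--Tsetlin polytope of weight $(1,\dots,1)$ is compressed, and conjectured that an integral Gelfand--Tsetlin polytope of any weight has the integer decomposition property. We disprove this conjecture, using a non-skew shape and a weight that is a partition with seven parts. No fixed dilation repairs it: for every $C$ there is an integral Gelfand--Tsetlin polytope none of whose first $C$ dilations is very ample.

In the other direction, we prove the conjecture for weights with at most four parts (five for non-skew shapes) and for shapes with two rows.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The lattice points of the Gelfand--Tsetlin polytope $\PP_{\la/\muv,\wv}$ correspond to semi-standard Young tableaux of shape $\la/\muv$ and weight $\wv$. These polytopes can have non-integral vertices, as found by King, Tollu and Toumazet \cite{KTT} and by De Loera and McAllister \cite{DLM}.

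Alexandersson \cite{Ale16} determined when $\PP_{\la/\muv,\wv}$ is integral for $\wv=(1,\dots,1)$, and proved that it is then compressed. In particular it has the integer decomposition property (IDP). He conjectured that for every $\wv$,
\begin{equation}\label{eq:conj}
\PP_{\la/\muv,\wv}\text{ is integral}\quad\Longrightarrow\quad \PP_{\la/\muv,\wv}\text{ has the IDP},
\end{equation}
and deduced this for the shapes in his classification.

\smallskip\noindent
\textbf{Main result:}
The conjecture is false, even for non-skew shapes and weights that are partitions. For
\[
\la=(889,841,6,6,4,4),\qquad \wv=(504,480,192,192,190,96,96),
\]
the polytope $\PP=\PP_{\la,\wv}$ is integral, but for every $k\geq2$ some lattice point of $k\PP$ is not a sum of $k$ lattice points of $\PP$ (Theorem~\ref{thm:main}).

\smallskip\noindent
\textbf{Second result:}
For every $C\geq1$ there is an integral $\PP=\PP_{\la,\wv}$ of dimension less than $18C$, where $\la$ has four parts and $\wv$ is a partition, such that none of $\PP,2\PP,\dots,C\PP$ has the IDP, or is even very ample (Theorem~\ref{thm:dilation}). Linear growth in the dimension is the most that can occur, since the $c$-dilation of a $d$-dimensional integral polytope has the IDP whenever $c\geq d-1$, see \cite{BGT}.

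\smallskip\noindent
\textbf{Third result:}
The implication \eqref{eq:conj} does hold if
\begin{itemize}
\item $\la$ has at most two parts (Proposition~\ref{prop:tworows}), or
\item $\wv$ has at most four parts, or at most five if the shape is non-skew (Theorem~\ref{thm:four}).
\end{itemize}
Thus the least number of parts of $\wv$ in a non-skew counterexample is six or seven, and the least number of parts of $\la$ is three or four. We do not decide between these values.

\smallskip
The closest earlier result is in \cite{Ale19}, where it is shown that the convex hull of the lattice points of a Gelfand--Tsetlin polytope can fail to have the IDP. That example addresses the non-integral case. Howard and McAllister \cite{HM} found indecomposable Gelfand--Tsetlin patterns of exponentially large degree, which come from non-integral vertices. A counterexample to \eqref{eq:conj} requires control of \emph{all} vertices. We obtain it by making two parts of $\la$ much larger than the others. These two parts are then described by the diagonals of a polygon, as in the work of Hausmann and Knutson \cite{HK} and of Howard, Millson, Snowden and Vakil \cite{HMSV}. Each vanishing diagonal imposes a parity condition on the rest of the pattern, and these conditions obstruct decomposition.

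\section{Preliminaries}

\subsection{Notation}

Bold letters denote vectors, and $|\xv|$ is the sum of the entries of $\xv$. A polytope is \emph{integral} if its vertices are lattice points. An integral polytope $\PP$ has the \emph{IDP} if, for every $k\geq1$, each lattice point of $k\PP$ is a sum of $k$ lattice points of $\PP$. It is \emph{very ample} if this holds for all sufficiently large $k$.

\subsection{GT-patterns and GT-polytopes}

A \emph{GT-pattern} is a real array $G=(x^i_j)$, with $0\leq i\leq m$ and $1\leq j\leq n$, whose consecutive rows interlace:
\begin{equation}\label{eq:chain}
x^{i+1}_1\geq x^i_1\geq x^{i+1}_2\geq x^i_2\geq\dots\geq x^{i+1}_n\geq x^i_n.
\end{equation}
For partitions $\la$ and $\muv$, let $\PP_{\la/\muv}$ be the polytope of patterns with $\xv^0=\muv$ and $\xv^m=\la$. For non-negative integers $\wv=(w_1,\dots,w_m)$, the \emph{GT-polytope} $\PP_{\la/\muv,\wv}$ is the subset on which $|\xv^i|-|\xv^{i-1}|=w_i$ for all $i$. If $\muv$ is empty, we omit it. In that case $x^i_j=0$ for $j>i$, and these zeros are not displayed. Deleting row $0$ identifies
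\begin{equation}\label{eq:skew}
\PP_{\la,(w_1,\dots,w_m)}\quad\text{with}\quad\PP_{\la/(w_1),(w_2,\dots,w_m)}.
\end{equation}

\subsection{Tiles}

Two positions are \emph{adjacent} if they are consecutive in one of the chains \eqref{eq:chain}. Following \cite{DLM}, the \emph{tiles} of a pattern $G$ are the maximal connected sets of positions on which $G$ is constant. A tile is \emph{fixed} if it meets row $0$ or row $m$, and \emph{free} otherwise.

The tiles record which inequalities are tight at $G$. Hence the smallest face of $\PP_{\la/\muv}$ or $\PP_{\la/\muv,\wv}$ containing $G$ consists of the points that are constant on each tile of $G$. For $\PP_{\la/\muv}$, the dimension of this face is the number of free tiles. Also, if $G$ is a sum of patterns, then every summand is constant on each tile of $G$.

For a set $S$ of positions, let $\ind_S$ be its indicator array and let $\rho_i(S)$ be the number of its elements in row $i$. If $S$ meets each chain \eqref{eq:chain} in an interval, as a tile does, then
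\begin{equation}\label{eq:rho}
|\rho_{i+1}(S)-\rho_i(S)|\leq1.
\end{equation}

\section{GT-polytopes with two large parts}\label{sec:large}

In this section $\la=(\lambda_1,\lambda_2,\nuv)$ is a partition padded to length $m$, and $\wv=(w_1,\dots,w_m)$ satisfies $|\wv|=|\la|$. We assume that
\begin{equation}\label{eq:large}
\lambda_1>\lambda_2,\qquad w_i>\nu_1\text{ for all }i,\qquad w_1+w_2>\lambda_1+\nu_1.
\end{equation}

\subsection{Tails and diagonals}

The \emph{tail} of $G\in\PP_{\la,\wv}$ consists of the entries $x^i_j$ with $j\geq3$ in rows $2,\dots,m$. It is a GT-pattern with bottom row zero and top row $\nuv$. Let $\QQ$ be the polytope of all such patterns, with no condition on the weight. We keep the indexing inherited from $G$.

Given a point of $\QQ$, let $q_i$ be the sum of its row $i$, with $q_0=q_1=q_2=0$, and put $y_i=q_i-q_{i-1}$. Interlacing gives $0\leq y_i\leq\nu_1$. Define the \emph{sides}
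\[
\ell_i=w_i-y_i\quad(1\leq i\leq m),\qquad \ell_{m+1}=\lambda_1-\lambda_2,
\]
which are positive, and put $\sigma_i=\ell_1+\dots+\ell_i$. Note that $\sigma_m=\lambda_1+\lambda_2$ and $\sigma_{m+1}=2\lambda_1$. The \emph{diagonals} of $G$ are $d_i=x^i_1-x^i_2$ for $0\leq i\leq m$, together with $d_{m+1}=0$.

\begin{lemma}\label{lem:polygon}
Taking the tail and the diagonals is an affine bijection from $\PP_{\la,\wv}$ onto the set of pairs consisting of a point of $\QQ$ and a vector $(d_0,\dots,d_{m+1})$ such that $d_0=d_{m+1}=0$ and
\begin{equation}\label{eq:triangle}
|d_i-d_{i-1}|\leq\ell_i\leq d_i+d_{i-1}\qquad(1\leq i\leq m+1).
\end{equation}
The inverse is given by $x^i_1=(\sigma_i+d_i)/2$ and $x^i_2=(\sigma_i-d_i)/2$.
\end{lemma}

\begin{proof}
The weight condition says that $x^i_1+x^i_2=\sigma_i$, which gives the formulas. They turn $x^i_1\geq x^{i-1}_1\geq x^i_2\geq x^{i-1}_2$ into \eqref{eq:triangle} for $i\leq m$. The condition on the bottom row becomes $d_0=0$. The condition on the top row becomes $d_m=\ell_{m+1}$, which is \eqref{eq:triangle} for $i=m+1$.

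The remaining inequalities $x^i_2\geq x^{i+1}_3$ follow from these. For $i\leq1$ both sides vanish, since $d_1=\ell_1$. For $i\geq2$ we have $x^i_2\geq x^2_2=w_1+w_2-x^2_1\geq w_1+w_2-\lambda_1>\nu_1$.
\end{proof}

\subsection{Vertices}

Condition \eqref{eq:triangle} consists of the three triangle inequalities for $d_{i-1}$, $d_i$ and $\ell_i$.

\begin{definition}
Step $i$ is \emph{flat} if one of these three inequalities is tight. A pair $(a,b)$ with $0\leq a<b\leq m+1$ is a \emph{flat loop} of $G$ if $d_a=d_b=0$ and the steps $a+1,\dots,b$ are all flat.
\end{definition}

A flat step gives an equation $d_i=\pm d_{i-1}\pm\ell_i$. Therefore a flat loop gives, for some choice of signs,
\begin{equation}\label{eq:loop}
\pm\ell_{a+1}\pm\dots\pm\ell_b=0.
\end{equation}

\begin{lemma}\label{lem:vertex}
Let $G$ be a vertex of $\PP_{\la,\wv}$.
\begin{enumerate}
\item[(a)] If $G$ has no flat loop, then its tail is a vertex of $\QQ$. If its only flat loop is $(a,a+2)$, then its tail is a vertex of $\QQ\cap\{\ell_{a+1}=\ell_{a+2}\}$.
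\item[(b)] If the tail is integral, and $\sigma_j$ is even whenever $d_j=0$, then $G$ is integral.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $\{0,\dots,m+1\}$ into \emph{blocks} by cutting between $i-1$ and $i$ whenever step $i$ is not flat. Call $j$ a \emph{zero} if $d_j=0$.

Consider the inequalities \eqref{eq:triangle} that are tight at $G$, as linear equations. If $d_{i-1}$ and $d_i$ are positive, then step $i$ contributes at most one equation, since two tight triangle inequalities force a side of the triangle to vanish. If $d_{i-1}=0$, its equations are equivalent to $d_{i-1}=0$ and $d_i=\ell_i$, and the case $d_i=0$ is symmetric. The system belonging to a block is therefore equivalent to one equation $d_i=\pm d_{i-1}\pm\ell_i$ for each of its steps, and the equation $d_j=0$ for each of its zeros.

If a block had no zero, then with the tail fixed its system would have a line of solutions, and $G$ would not be a vertex. So every block has a zero. Under the hypothesis of (b), we have $d_j\equiv\sigma_j\pmod 2$ at this zero, and the congruence propagates along flat steps. Lemma~\ref{lem:polygon} now gives (b).

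A block with exactly one zero has a unique solution for any values of the sides, and it depends linearly on them. The same holds for a block whose zeros are $a$ and $a+2$, provided that $\ell_{a+1}=\ell_{a+2}$. Suppose that the tail is the midpoint of a short segment in the polytope named in (a). Then this segment lifts to a segment with midpoint $G$, along which the tight inequalities in \eqref{eq:triangle} stay tight and the others stay strict. This is impossible, since $G$ is a vertex.
\end{proof}

\section{Integral GT-polytopes without the IDP}

\subsection{A weight with seven parts}

Let $m=7$ and
\begin{equation}\label{eq:example}
\la=(889,841,6,6,4,4,0),\qquad \wv=(504,480,192,192,190,96,96).
\end{equation}
Both have sum $1750$, and \eqref{eq:large} holds. Interlacing shows that every tail satisfies
\begin{equation}\label{eq:bounds}
6\geq x^5_3\geq x^4_3\geq x^5_4\geq4\geq x^5_5.
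\end{equation}

\begin{proposition}\label{prop:integral}
For the data \eqref{eq:example}, the polytope $\PP_{\la,\wv}$ is integral.
\end{proposition}

\begin{proof}
We first show that the only possible flat loop is $(3,5)$. Write $\ell_i=24h_i-\varepsilon_i$, where
\[
(h_1,\dots,h_8)=(21,20,8,8,8,4,4,2).
\]
The $\varepsilon_i$ are non-negative with sum $|\nuv|+2=22$. Hence \eqref{eq:loop} forces $\pm h_{a+1}\pm\dots\pm h_b=0$. Since $h_1$ is the only odd term, $a\geq1$. Among the others, only $h_8$ is not divisible by $4$, so $b\leq7$. The diagonals $d_1=504$, $d_2\geq24$ and $d_7=48$ are positive, so $3\leq a<b\leq6$. As $(h_4,h_5,h_6)=(8,8,4)$, this leaves $(a,b)=(3,5)$.

Let $G$ be a vertex. If all entries of its tail are even integers, then all $\sigma_j$ are even, and $G$ is integral by Lemma~\ref{lem:vertex}(b). This covers the case where the tail is a vertex of $\QQ$, because its fixed tiles have entries in $\{0,4,6\}$.

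By Lemma~\ref{lem:vertex}(a), we may now assume that $(3,5)$ is a flat loop, and that the tail is a vertex of the section of $\QQ$ by the hyperplane $\ell_4=\ell_5$, that is,
\begin{equation}\label{eq:wall}
2q_4-q_3-q_5=2.
\end{equation}
We may also assume that the tail is an interior point of an edge of $\QQ$. It then has exactly one free tile $T$, and we may assume that its entry $t$ is not an even integer.

Write $\rho_i=\rho_i(T)$ and $s=(\rho_4-\rho_3)+(\rho_4-\rho_5)$. The edge does not lie in the hyperplane, so $s\neq0$. By \eqref{eq:rho} we have $|s|\leq2$, and by \eqref{eq:wall} the number $st$ is an even integer. Hence $|s|=2$ and $t$ is an odd integer. In particular the tail is integral, and $\rho_3=\rho_5=\rho_4\pm1$. Since $\rho_3\leq1$ and $T$ is connected, $(\rho_3,\rho_4,\rho_5)$ is $(0,1,0)$ or $(1,2,1)$.

In the second case $x^4_3=x^4_4=t$, so $x^3_3=x^5_4=t$ as well. Then \eqref{eq:bounds} gives $t=5$, $x^5_3=6$ and $x^5_5\in\{0,4\}$. The left side of \eqref{eq:wall} equals $4-x^5_5\neq2$, a contradiction.

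Thus $T$ avoids rows $3$ and $5$, so $q_3$ and $q_5$ are even, and so are $\sigma_3$ and $\sigma_5$. The vanishing diagonals are exactly $d_0,d_3,d_5,d_8$, and $\sigma_0=0$ and $\sigma_8=2\lambda_1$ are even too. Lemma~\ref{lem:vertex}(b) shows that $G$ is integral.
\end{proof}

\begin{theorem}\label{thm:main}
For the data \eqref{eq:example}, the polytope $\PP=\PP_{\la,\wv}$ is integral, and for every $k\geq2$ some lattice point of $k\PP$ is not a sum of $k$ lattice points of $\PP$.
\end{theorem}

\begin{proof}
Integrality is Proposition~\ref{prop:integral}. Consider the GT-pattern
\[
G=\setlength{\arraycolsep}{2pt}
\begin{matrix}
1778 && 1682 && 12 && 12 && 8 && 8 && 0\\
& 1729 && 1548 && 12 && 11 && 8 && 0\\
&& 1548 && 1548 && 11 && 9 && 0\\
&&& 1548 && 1171 && 10 && 7\\
&&&& 1171 && 1171 && 10\\
&&&&& 1171 && 797\\
&&&&&& 1008
\end{matrix}
\]
Its row sums are $1008$, $1968$, $2352$, $2736$, $3116$, $3308$, $3500$, so $G\in2\PP$. Let $F$ be the smallest face of $\PP$ containing $G/2$. On $F$ we have
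\[
x^3_1=x^3_2,\qquad x^3_3=x^4_3,\qquad x^5_1=x^5_2,\qquad x^5_5=0.
\]
Rows $3$ and $5$ of a point of $\PP$ have the even sums $1176$ and $1558$. Hence $x^4_3$ and $x^5_3+x^5_4$ are even at every lattice point of $F$. By \eqref{eq:bounds}, either $x^4_3=x^5_4=4$, or $x^4_3=x^5_3=6$. In both cases $x^5_4$ is even.

Let $V$ be a vertex of $F$. Then $G+(k-2)V$ is a lattice point of $kF$ whose entry $x^5_4$ is odd. If it were a sum of $k$ lattice points of $\PP$, all of them would lie in the face $F$, and this entry would be even.
\end{proof}

\begin{remark}
In the coordinates $x^5_3,x^4_3,x^5_4$, the face $F$ is the tetrahedron given by \eqref{eq:bounds}. The two parity conditions make it Reeve's empty tetrahedron of normalized volume two \cite{Ree}.
\end{remark}

\begin{corollary}
There are non-skew counterexamples to \eqref{eq:conj} in which $\wv$ is a partition with any given number $m\geq7$ of parts, and skew counterexamples for every $m\geq6$.
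\end{corollary}

\begin{proof}
Prepending a part $889$ to both $\la$ and $\wv$ only adds constant entries to the patterns. For the skew case, use \eqref{eq:skew}.
\end{proof}

\subsection{Dilations}

With many vanishing diagonals, the parity conditions can force one summand to be large.

\begin{theorem}\label{thm:dilation}
For every $C\geq1$ there are partitions $\la=(\lambda_1,\lambda_2,2,2)$ and $\wv=(w_1,\dots,w_{6C+2})$ such that $\PP=\PP_{\la,\wv}$ is integral, $\dim\PP<18C$, and none of $\PP,2\PP,\dots,C\PP$ is very ample.
\end{theorem}

\begin{proof}
Put $r=2C+1$, $m=3r-1$ and $W=2^{m+5}$. For $1\leq i\leq m+1$ let
\[
z_i=\kappa_iW+2^{m+4-i},\qquad\text{where }\kappa_1=\kappa_2=m\text{ and }\kappa_i=1\text{ for }i\geq3.
\]
Let $\wv=(z_1,\dots,z_m)$, and define $\lambda_1$ and $\lambda_2$ by $\lambda_1+\lambda_2=|\wv|-4$ and $\lambda_1-\lambda_2=z_{m+1}$. Then \eqref{eq:large} holds, its last condition being equivalent to $z_1+z_2>z_3+\dots+z_{m+1}$. Only $m-2$ diagonals and $2(m-4)$ entries of the tail can vary, so $\dim\PP\leq3m-10<18C$.

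\smallskip
\textbf{Integrality.}
A non-empty signed sum of distinct $z_i$ is a multiple of $W$ plus a non-zero multiple of $8$ of absolute value less than $W$. So its absolute value is at least $8$. It differs from the corresponding signed sum of sides by at most $|\nuv|=4$, and hence there are no flat loops. By Lemma~\ref{lem:vertex}(a), the tail of a vertex has entries in $\{0,2\}$. All $\sigma_j$ are then even, and Lemma~\ref{lem:vertex}(b) shows that $\PP$ is integral.

\smallskip
\textbf{A lattice point of $k\PP$.}
Let $k\geq r/2$ be an integer. We apply Lemma~\ref{lem:polygon} to $k\la$ and $k\wv$. Define a tail by
\[
(x^i_3,x^i_4)=
\begin{cases}
(\lfloor i/3\rfloor+1,\ \lfloor i/3\rfloor-1)&\text{if }3\leq i\leq m-2,\\
(2k,\ r-2)&\text{if }i=m-1,\\
(2k,\ 2k)&\text{if }i=m,
\end{cases}
\]
with all other entries zero. Its rows interlace, since $x^{m-2}_3=r\leq2k$. Choose the diagonals
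\[
d_{3j}=0,\qquad d_{3j+1}=\ell_{3j+1},\qquad d_{3j+2}=\ell_{3j+3}\qquad(0\leq j<r)
\]
and $d_{3r}=0$. Each $\ell_i/k$ lies between $\kappa_iW$ and $\kappa_iW+W/4$. Thus $\ell_{3j+1},\ell_{3j+2},\ell_{3j+3}$ satisfy the triangle inequalities, and \eqref{eq:triangle} holds. All $\sigma_{3j}$ are even, so $d_i\equiv\sigma_i\pmod2$ for all $i$. We obtain a lattice point $G$ of $k\PP$.

\smallskip
\textbf{Its summands.}
Let $c\leq C$, let $k$ be a multiple of $c$, and suppose that $G$ is a sum of lattice points of $c\PP$. For one of the summands, denote the entries $x^{3j}_3$ and $x^{3j}_4$ by $u_j$ and $v_j$, where $1\leq j\leq r-1$. The summand is constant on the tiles of $G$. This has two consequences. First, its diagonal $d_{3j}$ vanishes and its row sums are even, so $u_j\equiv v_j\pmod2$. Second, for $j\geq2$ its entries satisfy
\begin{equation}\label{eq:ballot}
v_j\leq x^{3j-1}_3=x^{3j-3}_3=u_{j-1}.
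\end{equation}

For $2\leq j\leq r-1$, the increments $u_j-u_{j-1}$ and $v_j-v_{j-1}$ are non-negative integers, and each adds up to $1$ over all summands. So they lie in $\{0,1\}$, and by parity they are equal. Since $v_1=0$, it follows that $u_j-v_j=u_1$ for all $j$, and that $u_1$ is even.

The numbers $u_1$ add up to $2$, so $u_1=0$ in all summands but one. If $u_1=0$, then \eqref{eq:ballot} gives $u_j=v_j\leq u_{j-1}$ for all $j\geq2$, whence $u_{r-1}=0$. The remaining summand therefore has $u_{r-1}=r$. But the tail of a point of $c\PP$ has entries at most $2c<r$. This contradiction holds for every multiple $k\geq r/2$ of $c$, so $c\PP$ is not very ample.
\end{proof}

\section{Cases where integrality implies the IDP}

In both cases of this section, the only obstruction to decomposing a point is one of parity, and an integral vertex of its face removes it. This is similar in spirit to the theorem of Veselov and Chirkov \cite{VC} on bimodular systems, which we do not use.

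\subsection{Shapes with two rows}

For rectangular shapes with two rows, the semigroup of integral patterns in the dilations of $\PP_{\la,\wv}$ is generated in degree at most two \cite{HMSV}. For integral polytopes, a rounding argument gives degree one.

\begin{proposition}\label{prop:tworows}
If $\la$ has at most two parts and $\PP=\PP_{\la/\muv,\wv}$ is integral, then $\PP$ has the IDP.
\end{proposition}

\begin{proof}
Use the entries $x^i_1$ as coordinates, the $x^i_2$ being determined by the row sums. Each defining inequality has the form $f\geq0$, where $f$ is $\pm x^{i-1}_1\pm x^i_1$ plus an integer.

Let $\xv$ be a lattice point of $k\PP$ with $k\geq2$. Put $\zv=\xv/k$, and let $\vv$ be a vertex of the smallest face containing $\zv$. For small $\epsilon>0$, no coordinate of $\zv'=\zv+\epsilon(\vv-\zv)$ lies in $\frac12+\mathbb Z$, because $\vv$ is integral. Moreover $0\leq f(\zv')\leq kf(\zv)$ for every $f$, because $f(\zv)=0$ implies $f(\vv)=0$.

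Round each coordinate of $\zv'$ to the nearest integer to get $\yv$. Then $|f(\yv)-f(\zv')|<1$. As $f(\yv)$ and $kf(\zv)$ are integers, $0\leq f(\yv)\leq kf(\zv)$. Hence $\yv\in\PP$ and $\xv-\yv\in(k-1)\PP$, and we conclude by induction on $k$.
\end{proof}

\subsection{Weights with at most four parts}

Let $G$ and $G'$ be integral patterns in $\PP_{\la/\muv}$. For an integer $t\geq1$, let $L_t$ and $L'_t$ be the sets of positions at which $G$ and $G'$, respectively, are at least $t$. The \emph{pieces} of the pair $G,G'$ are the connected components of the sets $L_t\setminus L'_t$ and $L'_t\setminus L_t$, listed with multiplicity as $t$ varies. Since $G=\sum_t\ind_{L_t}$, the difference $G-G'$ is a signed sum $\sum_S\pm\ind_S$ over the pieces.

\begin{lemma}\label{lem:pieces}
Every piece avoids rows $0$ and $m$ and satisfies \eqref{eq:rho}. For every choice of signs there are integral $H,H'\in\PP_{\la/\muv}$ with
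\[
H+H'=G+G'\qquad\text{and}\qquad H-H'=\sum_S\pm\ind_S.
\]
\end{lemma}

\begin{proof}
The patterns agree in rows $0$ and $m$. The sets $L_t$ and $L'_t$ meet each chain \eqref{eq:chain} in initial segments, so a piece meets it in an interval.

Suppose that a position lies in a piece at level $t$. Then its predecessor in any chain \eqref{eq:chain} lies in the same piece or in $L_t\cap L'_t$. So the union of $L_t\cap L'_t$ with any collection of pieces at level $t$ has a GT-pattern as its indicator array. Taking the pieces with positive sign and summing over $t$ gives $H$, and the pieces with negative sign give $H'$.
\end{proof}

We call such a pair $H,H'$ an \emph{exchange} of $G,G'$. From now on $m=4$. For an array whose rows $1,2,3$ have sums $s_1,s_2,s_3$, put
\[
\phi=(2s_1-s_2,\ s_2,\ 2s_3-s_2).
\]
For an integral array, the three coordinates of $\phi$ have the same parity. Call a piece $S$ \emph{even} or \emph{odd} according to the parity of $\rho_2(S)$. By Lemma~\ref{lem:pieces} and connectedness, an even piece has $(\rho_1,\rho_2,\rho_3)$ equal to $(1,0,0)$, $(1,2,1)$ or $(0,0,1)$. Then $\phi(\ind_S)$ is $(2,0,0)$, $(0,2,0)$ or $(0,0,2)$, and we call these vectors and their negatives \emph{axis vectors}. An odd piece has $\rho_2=1$ and $\rho_1,\rho_3\leq1$, so $\phi(\ind_S)\in\{\pm1\}^3$.

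\begin{lemma}\label{lem:balance}
Let the pair $G,G'$ have $N$ odd pieces. It has an exchange $H,H'$ for which $\phi(H)-\phi(H')$
\begin{enumerate}
\item[(a)] lies in $\{\pm1\}^3$, if $N$ is odd;
\item[(b)] lies in $\{0,\pm2\}^3$, if $N=0$;
\item[(c)] is zero or an axis vector, if $N$ is even and positive.
\end{enumerate}
\end{lemma}

\begin{proof}
We must choose signs for the vectors $\phi(\ind_S)$. If $\vv,\vv'\in\{\pm1\}^3$, then $\vv+\vv'$ and $\vv-\vv'$ lie in $\{0,\pm2\}^3$ and have complementary supports. So one of them is zero or an axis vector. Combine the odd vectors in pairs in this way, keeping one of them aside in case (a) and two of them, $\vv$ and $\vv'$, in case (c). Then cancel parallel axis vectors in pairs, until at most one remains on each axis. This proves (b).

In case (a), the remaining axis vectors can be added to the odd vector with signs that keep its coordinates equal to $\pm1$. In case (c), they can be added to $\vv+\vv'$, or to $\vv-\vv'$, with signs that keep the result in $\{0,\pm2\}^3$. The two results again have complementary supports, so one of them is zero or an axis vector.
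\end{proof}

\begin{theorem}\label{thm:four}
Suppose that $\wv$ has at most four parts, or that $\muv$ is empty and $\wv$ has at most five parts. If $\PP=\PP_{\la/\muv,\wv}$ is integral, then it has the IDP.
\end{theorem}

\begin{proof}
By \eqref{eq:skew}, and by padding $\wv$ with zeros, we may assume that $m=4$. For $G\in\PP_{\la/\muv}$, let $\delta(G)$ be $\phi(G)$ minus the constant value of $\phi$ on $\PP$. Then $G\in\PP$ if and only if $\delta(G)=0$. For integral $G$, the coordinates of $\delta(G)$ have the same parity.

Suppose that $X$ is a lattice point of $k\PP$ which is not a sum of $k$ lattice points of $\PP$, with $k$ minimal. We can write $X=G_1+\dots+G_k$ with integral $G_i\in\PP_{\la/\muv}$, for instance by taking $G_i=\lfloor(X+i-1)/k\rfloor$ entrywise. The vectors $\delta_i=\delta(G_i)$ have sum zero. By the minimality of $k$, no proper non-empty subfamily has sum zero, in any such decomposition.

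Choose the decomposition that minimizes $\sum_i\|\delta_i\|^2$. An exchange of $G_i,G_j$ preserves $\delta_i+\delta_j$, so it cannot decrease $\|\delta_i-\delta_j\|$. By Lemma~\ref{lem:balance}, $\|\delta_i-\delta_j\|^2$ is at most $3$ if the coordinates of $\delta_i-\delta_j$ are odd, and at most $12$ if they are even. In either case these coordinates have absolute value at most $2$. Since $\sum_i\delta_i=0$, all coordinates of the $\delta_i$ lie in $\{0,\pm1\}$. As $\delta_i\neq0$, parity gives $\delta_i\in\{\pm1\}^3$.

\smallskip
\textbf{The case $k>2$.}
No two of the $\delta_i$ are opposite. Up to scaling, the only linear relation among
\[
(1,1,1),\quad(1,-1,-1),\quad(-1,1,-1),\quad(-1,-1,1)
\]
is that their sum is zero. Hence all four of these vectors, or all four of their negatives, occur among the $\delta_i$. The two possibilities are treated alike, so let them be $\delta_1,\dots,\delta_4$ in this order. Since $\delta_1-\delta_2=(0,2,2)$, Lemma~\ref{lem:balance} shows that the pair $G_1,G_2$ has no odd pieces. Reversing the signs of all its pieces on the third axis changes $\delta_1$ to $(1,1,-1)=-\delta_4$. This gives a proper subfamily with sum zero, a contradiction.

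\smallskip
\textbf{The case $k=2$.}
For any decomposition $X=G+G'$ into integral patterns in $\PP_{\la/\muv}$, we have $\phi(G)-\phi(G')=2\delta(G)$, so the number of odd pieces is even. If it were positive, Lemma~\ref{lem:balance}(c) would give an exchange with $\delta(H)$ zero or a unit vector. Parity excludes a unit vector, and $\delta(H)=0$ contradicts the choice of $X$. So no such decomposition has an odd piece.

Put $Z=X/2$, and let $V$ be a vertex of the smallest face of $\PP$ containing $Z$. Since $V$ is integral, $G_1-V$ is an integer combination of the indicator arrays of the free tiles of $Z$. Its second row has odd sum, because $\delta_1\in\{\pm1\}^3$. So $\rho_2(T)$ is odd for some free tile $T$ of $Z$.

The pieces of the pair $\lceil Z\rceil,\lfloor Z\rfloor$ are the tiles on which $Z$ is not an integer, so $\rho_2$ is even on all these tiles. In particular, $Z$ takes an integer value $t$ on $T$. At the positions outside $T$ and adjacent to it, $Z$ differs from $t$ by at least $\frac12$. Therefore
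\[
G=\lceil Z\rceil+\ind_T\qquad\text{and}\qquad G'=\lfloor Z\rfloor-\ind_T
\]
are integral patterns in $\PP_{\la/\muv}$ with sum $X$. For this pair, $L_{t+1}\setminus L'_{t+1}$ is the union of $T$ and the tiles on which $Z=t+\frac12$. It has an odd number of positions in row $2$, so it contains an odd piece. This is a contradiction.
\end{proof}

\section{Open questions}

The first two questions concern the cases that lie between our counterexamples and our positive results.

\begin{question}
Does \eqref{eq:conj} hold for skew shapes when $\wv$ has five parts? By \eqref{eq:skew}, this includes non-skew shapes when $\wv$ has six parts.
\end{question}

\begin{question}
Does \eqref{eq:conj} hold when $\la$ has three parts?
\end{question}

\begin{question}
Our constructions use parts of $\wv$ of different sizes in order to restrict the flat loops. Does \eqref{eq:conj} hold when all parts of $\wv$ are equal?
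\end{question}

\end{document}
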